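\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}

\title{Superlinear growth of the number of active modes in the tangent space of the Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Computations of covariant Lyapunov vectors divide the tangent space of the complex Ginzburg--Landau equation into finitely many ``active'', or ``physical'', modes and a sequence of hyperbolically isolated ones. They suggest that the number of active modes is proportional to the length $L$ of the system. We prove that this is false when isolation is required on the whole global attractor. For no-flux or periodic boundary conditions, and for a range of coefficients that includes the entire Benjamin--Feir unstable region, the number of active modes is at least a constant times $L^{3/2}$ for all large $L$. Moreover, domination of the Oseledec splitting is violated on every scale of the mode number between $L$ and $L^{3/2}$. The violation is caused by standing waves made of long pulse trains, whose even and odd perturbations do not alternate in the Lyapunov spectrum.
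\end{abstract}

\maketitle

\section*{Introduction}

The long-time dynamics of a dissipative extended system is often confined to a finite-dimensional inertial manifold~\cite{Temam}. Yang et al.~\cite{Yang} and Takeuchi et al.~\cite{Takeuchi} looked for a trace of this manifold in the tangent space. They found numerically that covariant Lyapunov vectors fall into two groups. Finitely many ``physical'' modes have frequent tangencies. The other modes are isolated from the physical ones and, apart from degenerate partners, from each other. These authors found the number of physical modes to be proportional to the system length $L$. They conjectured that these modes give a linear description of the inertial manifold at every point of the global attractor.

Kuptsov and Parlitz~\cite{KP}, who call the physical modes active, examined the Ginzburg--Landau equation with no-flux boundary conditions, discretized on a fixed number of sites. They observed that isolated modes come in pairs close to Fourier modes. While the splitting lasts, the number of active modes grows almost linearly with the step size, that is, with $L$. Later tests of this picture~\cite{Ding,Kuptsov} are also numerical.

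Rigorous estimates leave a wide margin. The solutions on the attractor are bounded uniformly in $L$~\cite{Collet}. The standard volume and cone estimates~\cite{Doering,Temam} then show that the attractor has dimension $O(L)$ and that there are $O(L^2)$ active modes. We know of no published superlinear lower bound for this equation.

In this paper we prove that the number of active modes on the global attractor is at least of order $L^{3/2}$. The exponent has a simple origin. A perturbation of wavenumber $K$ that meets a train of $n$ standing pulses is transmitted with amplitude $e^{-\mathrm{const}\cdot n/K}$. We show that for suitable trains it is reflected with amplitude at least $e^{-\mathrm{const}\cdot K}$. Reflection therefore prevails when $n$ is a large multiple of $K^2$, and such trains fit into the system when $K$ is a small multiple of $\sqrt L$. They cut the system into weakly coupled cavities, and this breaks the order of the modes near the mode number $KL\sim L^{3/2}$.

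Excluding a splitting by comparing the spectra at different equilibria is an idea of Mallet-Paret, Sell and Shao~\cite{MSS}; see also Ref.~\cite{Romanov}. The decomposition of Ginzburg--Landau perturbations by reflection symmetry was used in Ref.~\cite{Aston}. Afendikov and Mielke~\cite{AM} obtained multi-pulse solutions from a reversible return map. We use the same kind of map, but need trains whose length is proportional to the number of pulses.

Sec.~\ref{sec:model} gives the definitions and the theorem, and Sec.~\ref{sec:parity} reduces it to a statement about the spectrum of one standing wave. This wave is constructed in Sec.~\ref{sec:trains}. Sec.~\ref{sec:refl} contains the estimates of reflection and transmission. The proof is completed in Sec.~\ref{sec:dos}, and Sec.~\ref{sec:sum} discusses its scope.

\section{The model system}\label{sec:model}

We study the equation
\begin{equation}\label{eq:cgl}
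\partial_t a=a-(1+\ii c)|a|^2a+(1+\ii b)\partial_x^2a,\qquad 0<x<L,
\end{equation}
with $\partial_xa=0$ at both ends. Its phase space is $L^2((0,L);\mathbb C)$, regarded as a real Hilbert space. The bounded complete trajectories form a compact connected global attractor $\mathcal A$~\cite{Temam}. The same holds for the restriction of Eq.~\eqref{eq:cgl} to a closed invariant subspace. We write $\Phi_t(a)$ for the tangent propagator, which is injective.

An index $d$ is called \emph{dominated} if there are projectors $\mathcal P(a)$ of rank $d$, continuous in $a\in\mathcal A$, and a time $\tau>0$ such that $\Phi_t(a)\mathcal P(a)=\mathcal P(a(t))\Phi_t(a)$ and
\begin{equation}\label{eq:dos}
\|\Phi_\tau(a)v'\|\le\tfrac12\|\Phi_\tau(a)v\|
\end{equation}
for all $a\in\mathcal A$ and all unit vectors $v\in\mathop{\mathrm{im}}\mathcal P(a)$, $v'\in\ker\mathcal P(a)$. This is domination of the Oseledec splitting (DOS), the criterion of Refs.~\cite{Yang,Takeuchi,KP}, imposed on the whole attractor.

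At $a=0$ each eigenmode $\cos(\pi mx/L)$ spans a real plane with growth rate $1-(\pi m/L)^2$, so only even indices can be dominated. As in Ref.~\cite{KP}, the isolated modes are those in the final uninterrupted sequence of separated pairs. Thus the \emph{number of active modes} $N(L)$ is the least even $d$ such that every even index $d'\ge d$ is dominated.

\begin{theorem}
Let $b(b-c)>0$. There are constants $C$ and $L_0$, depending only on $b$ and $c$, such that
\[
N(L)\ge L^{3/2}/C\qquad\text{for all }L\ge L_0 .
\]
Moreover, every interval $[d,Cd]$ with $CL\le d\le L^{3/2}/C$ contains an even index that is not dominated.
\end{theorem}

The hypothesis holds in the whole Benjamin--Feir unstable region $1+bc<0$, and in particular for the values $b=-2$, $c=3$ of Ref.~\cite{KP}. Complex conjugation changes the signs of $b$ and $c$, so we assume
\[
b>0,\qquad b>c,\qquad\text{and put}\quad \beta=\frac{1+\ii c}{1+\ii b},\quad\text{so that }\Im\beta<0 .
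\]
The letter $C$ denotes large constants that may change from line to line.

\section{Isolated modes and parity}\label{sec:parity}

\begin{lemma}\label{lem:sym}
Let $d$ be dominated, and let $\mathcal B\subset\mathcal A$ be compact, connected and invariant. If an orthogonal projector $\Pi$ commutes with $\Phi_t(a)$ for all $a\in\mathcal B$, then it commutes with $\mathcal P(a)$, and the rank of $\Pi\mathcal P(a)$ is constant on $\mathcal B$.
\end{lemma}

\begin{proof}
A dominated splitting of index $d$ over $\mathcal B$ is unique. Indeed, the least expansion of $\Phi_t$ on $\mathop{\mathrm{im}}\mathcal P$ is comparable to the $d$-th singular value of $\Phi_t$. Hence $\ker\mathcal P$ consists exactly of the vectors whose growth is negligible compared with this singular value. The image of a second such projector is then a graph of uniformly bounded slope over $\mathop{\mathrm{im}}\mathcal P$. By Eq.~\eqref{eq:dos} the slope is halved in time $\tau$. Since every point has a past in $\mathcal B$, the slope is zero.

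Conjugation by the isometry $2\Pi-1$ preserves domination, so it fixes $\mathcal P$. The rank of the continuous projector $\Pi\mathcal P(a)$ is locally constant.
\end{proof}

A standing wave $a=e^{-\ii\omega t}A(x)$ belongs to $\mathcal A$. In the rotating frame its perturbations obey an autonomous equation with generator $\mathcal L$. Treating the perturbation $u$ and its conjugate $w$ as independent, we can write the eigenvalue problem for $\mathcal L$ as
\begin{equation}\label{eq:eig}
u''+k^2u=\beta(2|A|^2u+A^2w),\qquad
w''-p^2w=\bar\beta(2|A|^2w+\bar A^2u),
\end{equation}
where
\begin{equation}\label{eq:kp}
\lambda=1+\ii\omega-(1+\ii b)k^2,\qquad p^2=\frac{\lambda-1+\ii\omega}{1-\ii b}.
\end{equation}
We number the eigenvalues by decreasing real part, with multiplicity. If $A(L-x)=\pm A(x)$, the problem splits into perturbations that are even and odd about $L/2$. Conjugate eigenvalues have the same parity.

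\begin{lemma}\label{lem:alt}
Let $A(L-x)=\pm A(x)$. Suppose that a vertical strip contains exactly the eigenvalues numbered $d_1+1,\dots,d_2$, where $d_1\ge2$, and that none of them is real. If all even indices in $[d_1-1,d_2+1]$ are dominated, then the eigenvalues of the strip with $\Im\lambda<0$ have distinct real parts and alternate in parity.
\end{lemma}

\begin{proof}
Let $2m$ be dominated. By uniqueness, $\mathcal P$ is equivariant under phase rotations, so $\mathcal P(A)$ commutes with $e^{t\mathcal L}$. By Eq.~\eqref{eq:dos} it is the spectral projector of the first $2m$ eigenvalues, and $\Re\lambda_{2m}>\Re\lambda_{2m+1}$.

Apply Lemma~\ref{lem:sym} to the attractor of the subspace $a(L-x)=\pm a(x)$, with $\Pi$ the projector onto even functions. It shows that the first $2m$ eigenvalues include as many even ones at $A$ as at $0$. Therefore each conjugate pair in the strip occupies two places $2m+1$, $2m+2$ and has the parity $(-1)^m$ of $\cos(\pi mx/L)$.
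\end{proof}

It remains to find a standing wave for which this alternation fails at a high mode number.

\section{Standing pulse trains}\label{sec:trains}

\subsection{The return map}

The profile of a standing wave solves
\begin{equation}\label{eq:ode}
A''=\zeta^2A+\beta|A|^2A,\qquad \zeta^2=-\frac{1+\ii\omega}{1+\ii b}.
\end{equation}
For $\omega<b$ we write $\zeta=\kappa+\ii q$ with $\kappa,q>0$, and $\alpha=q/\kappa$. Up to translation and phase, the only nonzero solution that decays as $x\to-\infty$ is
\begin{equation}\label{eq:tail}
A=e^{\zeta x}F(e^{2\kappa x}),\qquad F\text{ analytic near }0,\quad F(0)=1 .
\end{equation}
A \emph{pulse} is a nonzero solution that decays at both ends. By the uniqueness just stated, it is even or odd about its center.

There is an explicit pulse $A_0\sech^{1+\ii\alpha}\kappa x$~\cite{HS,PS}, where $A_0>0$ and $\beta A_0^2=-\kappa^2(1+\ii\alpha)(2+\ii\alpha)$. This condition determines $\alpha>0$ through
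\[
\arctan\alpha+\arctan(\alpha/2)=\pi+\arctan c-\arctan b .
\]
The frequency $\omega_0$ is given by $\arctan\omega_0=\arctan b+2\arctan\alpha-\pi$, a number that lies between $\arctan c$ and $\arctan b$. All frequencies below are close to $\omega_0$.

We first linearize Eq.~\eqref{eq:ode} near the origin. In the variables $P,Q=A\pm A'/\zeta$ it commutes with phase rotations and is reversed by the exchange $P\leftrightarrow Q$. Since $\zeta$ and $\bar\zeta$ are independent over $\mathbb R$, its normal form to any finite order is
\[
P'=(\zeta+g)P,\qquad Q'=-(\zeta+g)Q,
\]
where $g$ is a polynomial in $|PQ|^2$ without constant term. We use the Belitskii--Samovol theorem~\cite{IY}. It states that two smooth families with a hyperbolic singular point, whose Taylor expansions in the phase variables agree to sufficiently high order, are locally conjugate by a map that is tangent to the identity and $C^2$ jointly with the parameter.

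The normal form is in turn linearized by $(P,Q)\mapsto(Pe^{-gs},Qe^{gs})$ with $s=\ln|P/Q|/[2\Re(\zeta+g)]$. This map is of class $C^{1,1/2}$. We average the composite map over the compact symmetry group and rescale. This gives coordinates, jointly $C^{1,1/2}$ with $\omega$, in which the symmetries act as before and
\[
P'=\zeta P,\qquad Q'=-\zeta Q\qquad\text{for }|P|,|Q|\le2 .
\]

Modulo phase, we use the coordinate $z=Q/P$ on the exit section $|P|=1$ and $z=P/Q$ on the entry section $|Q|=1$. The passage from entry to exit has length $\kappa^{-1}\ln(1/|z|)$ and is given by the involution
\begin{equation}\label{eq:T}
T(z)=\bar z\,|z|^{2\ii\alpha}.
\end{equation}

A pulse of frequency $\omega_*$, followed from its first exit to its last entry, defines a map $R$ from exit to entry for $(z,\omega)$ near $(0,\omega_*)$. Reversibility makes $R$ an involution. An orbit through a fixed point of $T$ or $R$ is even or odd about the middle of the corresponding passage.

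Let $J=D_zR$ and $\ev=\partial_\omega R$ at $(0,\omega_*)$. At the center of an even pulse the reversal acts as $(|A|,A'/A)\mapsto(|A|,-A'/A)$, and for an odd pulse $A$ and $A'$ change roles. The flow direction accounts for one eigenvalue $-1$, so $J$ has eigenvalues $1$ and $-1$. Differentiating $R(R(0))=0$ gives $J\ev=-\ev$. We call the pulse \emph{regular} if $\ev\ne0$. Its \emph{shear} $\sigma\in\mathbb R$ is then defined by $J(\ii\ev)=\ii\ev+\sigma\ev$. In terms of eigenvectors $v_\pm$ of $J$ with eigenvalues $\pm1$,
\begin{equation}\label{eq:shear}
\sigma=2\langle v_-,v_+\rangle/\det(v_-,v_+).
\end{equation}

The equation $Rz=z$ is a single real condition. Indeed, suppose that the $v_-$ component of $D=Rz-z$ vanishes and that $\|D_zR-J\|<1$ between $z$ and $Rz$. Then $JD=D$, and the identity $-D=R(Rz)-Rz$ gives $2|D|\le|D|$, so $D=0$.

\subsection{Pulses with large shear}

\begin{lemma}\label{lem:reg}
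The explicit pulse is regular.
\end{lemma}

\begin{proof}
Suppose that $\ev=0$. Then the $\omega$-derivative $\delta A$ of the solution~\eqref{eq:tail} is tangent to the family of decaying solutions at both ends. After symmetrization it is even. It corresponds to the nonreal variation $\delta\zeta/\zeta=\ii/[2(1+\ii\omega_0)]$. The scaling $A\mapsto sA(sx)$, $\zeta\mapsto s\zeta$ gives another such variation, with $\delta\zeta/\zeta$ real. So there is one for every complex $\delta\zeta$.

Scale $\kappa$ to $1$, take $\delta\zeta=\ii$, and put $\delta A=\zeta yA$ and $S=\sech^2x$. The even function $y$ satisfies
\[
y''-2\zeta y'\tanh x+2(1+\zeta)S\Re(\zeta y)=2\ii .
\]
Since $\kappa$ is not varied, Eq.~\eqref{eq:tail} shows that $y'=\tanh x\sum_{n\ge0}y_nS^n$ for large $x$, with $y_0=-\ii/\zeta$. Then $\Re(\zeta y)$ is a real constant minus $\sum_{n\ge1}\Re(\zeta y_n)S^n/(2n)$. The terms of order $S$ give
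\[
\Im y_1=-\tfrac12\Re[\zeta^{-1}+(1+\zeta)^{-1}]<0,
\]
and the higher ones give
\[
2(n+1+\zeta)y_{n+1}=(2n+1+2\zeta)y_n-(1+\zeta)\Re(\zeta y_n)/n,\qquad n\ge1 .
\]
A real $y_n$ produces the real value $y_{n+1}=(2n-1)y_n/(2n)$. Hence the imaginary parts decouple:
\[
\Im y_{n+1}=\frac{(2n+3)(n+2)+3\alpha^2}{2[(n+2)^2+\alpha^2]}\,\Im y_n .
\]
The factor is positive and equals $1-1/(2n)+O(n^{-2})$, so $-\Im y_n$ is comparable to $n^{-1/2}$. The series for $\Im y'$ therefore converges for all $x>0$, and by analyticity it represents $\Im y'$ there. As $x\to0$, the sum $\sum n^{-1/2}S^n$ is comparable to $1/\tanh x$. Thus $\Im y'(0)\ne0$, although $y$ is even.
\end{proof}

\begin{lemma}\label{lem:shear}
There are regular pulses with $\sup|A|<A_0+1$, with frequency $\omega\neq\omega_0$ arbitrarily close to $\omega_0$, and with arbitrarily large positive shear.
\end{lemma}

\begin{proof}
We first form double and triple pulses from a regular one. Put $z=\epsilon\ev Z$ and $\omega=\omega_*+\epsilon\nu$. For any angle $\psi$ there is a sequence $\epsilon\to0$ along which
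\begin{equation}\label{eq:limit}
R\to\nu+JZ,\qquad T\to e^{\ii\psi}\bar Z|Z|^{2\ii\alpha},\qquad\text{where}\quad J(x+\ii y)=-x+\sigma y+\ii y .
\end{equation}
The convergence is locally $C^1$ in $(Z,\nu)$ for $Z\ne0$, because $\epsilon\ln\epsilon\to0$. The derivative $DT(Z)$ sends $Z(x+\ii y)$ to $T(Z)[x+\ii(2\alpha x-y)]$. Let $Z_1=R(0)$ and $v=\sigma+\ii$.

For $\psi=0$, the equation $\arg TZ_1=\arg Z_1$ has a simple root near $\nu=1$. It gives a pulse with map $RTR$, which is regular because the root is simple. In the limit the eigenvectors are $v_-=v$ and $v_+=\alpha v-1$. By Eq.~\eqref{eq:shear} the shear tends to
\begin{equation}\label{eq:s2}
\sigma_2=2\alpha(1+\sigma^2)-2\sigma .
\end{equation}

Next let $e^{\ii\psi}=x+\ii y$ be either intersection of the unit circle with the line $2x-\sigma y=1$. Then $R(TZ_1)=TZ_1$ has a simple root near $\nu=1$, which gives a regular pulse with map $RTRTR$. Its limiting derivative is the conjugate of $J$ by $J\,DT(e^{\ii\psi})$. Applying the latter matrix to $1$ and $\sigma/2+\ii$, we find
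\[
v_-=x-1+\ii y+2\alpha xv,\qquad v_+=-\frac{1+x}{2y}-\frac\ii2+\frac{\alpha(2-x)}{y}\,v,\qquad \det(v_-,v_+)=1 .
\]
So the shear tends to
\[
\sigma_3=2\alpha\Big[\frac9{1+x}-\frac1{1-x}+2x-4\Big]+4\alpha^2(1+\sigma^2)(\sigma+y).
\]
The two values of $x$ solve $(4+\sigma^2)x^2-4x+1-\sigma^2=0$, and the mean of the two values of $y$ is $-\sigma/(4+\sigma^2)$. The mean of the two values of $\sigma_3$ is therefore
\begin{equation}\label{eq:s3}
\bar\sigma_3=\frac{8\alpha+4\alpha^2\sigma(1+\sigma^2)(3+\sigma^2)}{4+\sigma^2}.
\end{equation}
In both constructions the height of the new pulse tends to that of the old one.

Consider sequences of regular pulses of height less than $A_0+1$ with $\omega\to\omega_0$, $\omega\ne\omega_0$. Let $\Sigma$ be the set of finite limits of their shears. It is closed, and it is nonempty by Lemma~\ref{lem:reg}. It is invariant under $\sigma_2$ and both branches of $\sigma_3$, taken at $\alpha=\alpha(\omega_0)$. If the lemma is false, $\Sigma$ is bounded above, and Eq.~\eqref{eq:s2} makes it compact. Its maximum $\sigma$ then satisfies $\bar\sigma_3\le\sigma$. We show that this is impossible.

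Let $\alpha\ge1/2$. All values of $\sigma_2$ are nonnegative, so $\sigma\ge0$. Then $\bar\sigma_3-\sigma\ge(4-\sigma+3\sigma^3+\sigma^5)/(4+\sigma^2)>0$.

Let $\alpha<1/2$. If $2\alpha\sigma\ge1$, then $\bar\sigma_3>\sigma$, because $(1+\sigma^2)(3+\sigma^2)>\sigma^2(4+\sigma^2)$. Otherwise the variable $s=1-2\alpha\sigma'$ is positive for all $\sigma'\in\Sigma$. Doubling acts on it as $s\mapsto\gamma-s^2$, with $\gamma=2-4\alpha^2>1$. Its extreme values $s_1\le s_2$ thus obey
\[
s_2^2+s_1\le\gamma\le s_1^2+s_2 .
\]
If $s_1<s_2$, this gives $s_1+s_2\le1$ and $\gamma<1$, which is false. So $\Sigma$ is one point, and $3\sigma=2\alpha(1+\sigma^2)$. Hence $\sigma>0$, and $2\alpha\sigma<1$ gives $\sigma^2<1/2$. Now $\bar\sigma_3>12\sigma/[(1+\sigma^2)(4+\sigma^2)]>\sigma$.
\end{proof}

\subsection{Long trains}

We fix a pulse $A_1$ from Lemma~\ref{lem:shear}, with sufficiently large shear and with frequency $\omega_1$ as close to $\omega_0$ as Lemma~\ref{lem:block} below requires. We call it the \emph{block}.

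\begin{lemma}\label{lem:train}
Fix $G,B>0$. For every large $K$ there is a pulse, called the train, whose frequency $\omega_2$ and profile $A$ satisfy
\[
|\omega_2-\omega_1|\le Ce^{-GK},\qquad |A|+|A'|\le C,\qquad I:=\int|A|^2dx\ge BK^2/C,
\]
with $C$ independent of $G$ and $B$. Its passage length and $\int(|A|^2+|A'|^2)dx$ are $O(K^2)$, and its vector $\ev$ has length at least $e^{-O(K^2)}$.
\end{lemma}

\begin{proof}
Let $R$ be the map of the block. We use $Z=z/\ev$ and $\nu=\omega-\omega_1$, and denote $\nu$-derivatives by dots. The successive entries of the solution~\eqref{eq:tail} are $Z_1=R(0)$ and $Z_{j+1}=RTZ_j$. Put
\[
\Gamma=e^{4\pi/\alpha},\qquad \rho_1=e^{-GK},\qquad \rho_{j+1}=\min(2\rho_j,\rho_*).
\]
We choose $\epsilon$ small in terms of $\alpha$, then $\sigma$ large, and then $\rho_*$ small. We claim that there are nested intervals of $\nu$ such that, on the $j$-th one, $\Re Z_j$ runs monotonically over $[\rho_j,\Gamma\rho_j]$ and
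\[
|\Im Z_j|\le\epsilon\Re Z_j,\qquad |\Im\dot Z_j|\le\epsilon|\Re\dot Z_j|,\qquad|\dot Z_j|\ge1/2 .
\]

This holds for $j=1$, since $\dot Z_1=1+o(1)$. Suppose it holds for $j$. The explicit dependence of $T$ on $\omega$ contributes $O(|\ln\rho_j|)$ to the derivative of $\ln TZ_j$, which is negligible compared with $|\dot Z_j/Z_j|$. So
\begin{equation}\label{eq:wind}
\frac{d}{d\nu}\ln TZ_j=[1+2\ii\alpha+O(\epsilon)]\,\dot Z_j/Z_j,
\end{equation}
and $TZ_j=x+\ii y$ makes at least three turns around the origin. We have
\[
Z_{j+1}=\nu-x+\sigma y+\ii y+o(\rho_j),\qquad |\nu|+|x|\le4\Gamma\rho_j .
\]
While $TZ_j$ crosses the real axis, $\Re Z_{j+1}$ therefore covers $[\rho_{j+1},\Gamma\rho_{j+1}]$ with $y=O(\rho_j/\sigma)$. On this subinterval Eq.~\eqref{eq:wind} gives $|\dot y|\ge\alpha|\dot Z_j|$. Consequently $|\Re\dot Z_{j+1}|\ge(\alpha\sigma-C)|\dot Z_j|$ and $|\Im\dot Z_{j+1}|\le C|\dot Z_j|$, with $C$ independent of $\sigma$. This proves the claim.

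Let $n=\lceil BK^2\rceil$. By Eq.~\eqref{eq:wind}, the $n$-th interval contains a root of $TZ_n=Z_n$, at which $|d(TZ_n-Z_n)/d\nu|\ge\alpha/2$. The orbit is symmetric about its $n$-th gap, so it is a pulse made of $2n$ blocks. It has $O(K)$ gaps of length $O(K)$, and all the other gaps are bounded. This gives the estimates of the length and of the integrals.

Finally, the involution $W=(RT)^{n-1}R$ satisfies $W(Z_n)=0$ for all nearby $\nu$, and the last entry is $W(TZ_n)$. Since $\|DW^{-1}\|\le C^n$, the bound on $\ev$ follows.
\end{proof}

\subsection{Three trains in an interval}

\begin{lemma}\label{lem:wave}
There is $C$, depending on $G$ and $B$, with the following property. For $X_0\ge Y_0\ge CK^2$ and $\ell=X_0+Y_0$, Eq.~\eqref{eq:ode} has a solution with $A'(0)=0$, $A(2\ell-x)=\pm A(x)$ and $|\omega-\omega_2|\le e^{-Y_0/C}$. On $[0,\ell]$ it differs by at most $e^{-Y_0/C}$ from the sum of two phase-rotated copies of the train, centered at $X=X_0+O(1)$ and at $\ell$.
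\end{lemma}

\begin{proof}
Now let $R$, $J$, $\ev$ and the passage length $l$ refer to the train, and let $\nu=\omega-\omega_2$. Gronwall's inequality and the regularity of the coordinates give $\|J\|+|\ev|\le e^{CK^2}$. They also bound the $C^{1,1/2}$ norms of $R$ and of the passage length by $e^{CK^2}$ for $|z|+|\nu|\le e^{-CK^2}$. In particular,
\[
R(z)=\nu\ev+Jz+O\big(e^{CK^2}(|z|+|\nu|)^{3/2}\big).
\]

By Eq.~\eqref{eq:T}, there is an interval of $\nu>0$ on which $\kappa^{-1}\ln(1/|\nu\ev|)=Y_0-l+O(1)$, and at whose two ends $T(\nu\ev)=\pm\nu\ev$, with $T$ taken at $\omega_2$. Start at $x=0$ with $P=Q=e^{-\kappa x_0}$, so that $A'(0)=0$. Let $x_0$ range over $|x_0-X_0+l/2|\le C_1$, with $C_1$ a large constant.

The orbit exits at $x_0$ with $z_0=e^{-2\zeta x_0}=O(e^{CK^2}\nu^2)$. After one train and one gap it exits with
\[
z_1=TRz_0=T(\nu\ev)+O(e^{CK^2}\nu^{3/2}).
\]
At the two ends of the $\nu$-interval, $Rz_1-z_1$ equals $-\nu\ev$ and $3\nu\ev$, up to an error of the same form. So its $v_-$ component changes sign. The midpoint of the second passage lies at $x_0+Y_0+l/2+O(1)$, which is on opposite sides of $\ell$ at the two ends of the $x_0$-interval.

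By the Poincar\'e--Miranda theorem there are $\nu$ and $x_0$ for which the component vanishes and the midpoint is $\ell$. Then $Rz_1=z_1$, which gives the symmetry. During both passages the orbit is within $e^{CK^2}\nu$ of a copy of the train. Outside them $P$ and $Q$ are exact exponentials, and the smaller one is $O(e^{CK^2}\nu^{1/2})$. This proves the approximation.
\end{proof}

\section{Reflection of short waves}\label{sec:refl}

\subsection{The reduced equation}

For large $|k|$, Eq.~\eqref{eq:kp} has the single-valued branch
\begin{equation}\label{eq:p}
p=\frac{b-\ii}{\sqrt{1+b^2}}\,k+O(1/k).
\end{equation}
Let $\Re k$ be large and $|\Im k|\le\kappa$. Then $\Re p\ge|k|/C$, and we can eliminate $w$ for any bounded profile on $\mathbb R$. In the variables $U_\pm=u\pm u'/(\ii k)$ and $W_\pm=w\pm w'/p$, Eq.~\eqref{eq:eig} becomes
\[
U'=D_kU+B_{11}U+B_{12}W,\qquad W'=D_pW+B_{21}U+B_{22}W .
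\]
Here $D_k=\mathrm{diag}(\ii k,-\ii k)$, $D_p=\mathrm{diag}(p,-p)$ and $B_{ij}=O(|A|^2/|k|)$. The plane $W=H(x)U$ is invariant if
\[
H'=D_pH-HD_k+B_{21}+B_{22}H-HB_{11}-HB_{12}H .
\]

The constant-coefficient part has a Green function bounded by $e^{-|k||x|/C}$. A contraction argument gives a unique small bounded solution $H=O(|k|^{-2})$. It is analytic in $k$ and inherits the reflection symmetries of the coefficients. The same argument in a weighted norm shows that a change of $A$ at $x'$ affects $H(x)$ with weight $e^{-|k||x-x'|/C}$. The difference $W-HU$ solves an equation with matrix $D_p+o(1)$. So every solution with a fixed exponential growth bound lies in the plane.

On the plane we obtain the \emph{reduced equation}
\begin{equation}\label{eq:red}
u''+(k^2-2\beta|A|^2)u=A^2(h_1u+h_2u'/k),\qquad h_1,h_2=O(|k|^{-2}).
\end{equation}
It is unchanged by a phase rotation of $A$. Its first-order form is $U'=[D_k+O(1/|k|)]U$.

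Now let $A$ be the block or the train. Place the center of the block at $x=0$, and use the same translation and phase in Eq.~\eqref{eq:tail} for the train. Let $K/2\le\Re k\le3K$ and $0\le\Im k\le\kappa/2$, and put
\[
\Theta(x)=kx-\frac\beta k\int_{-\infty}^x|A|^2dx' .
\]
Since $\Im\beta<0$, we have $\Im\Theta'\ge\Im k\ge0$. We apply variation of constants with $u=(k/\Theta')^{1/2}(fe^{\ii\Theta}+ge^{-\ii\Theta})$ and obtain
\begin{equation}\label{eq:fg}
f'=E_{11}f+E_{12}e^{-2\ii\Theta}g,\qquad g'=E_{21}e^{2\ii\Theta}f+E_{22}g,\qquad
|E_{ij}|\le C\frac{|A|^2+|A'|^2}{K^3}.
\end{equation}
Here $\int|E_{ij}|dx=O(1/K)$.

Take the solution with $(f,ge^{-2\ii\Theta})\to(1,0)$ at $+\infty$. In the Volterra equations for this pair the exponential factors have modulus at most $1$. Hence $f=1+O(1/K)$ and $ge^{-2\ii\Theta}=O(1/K)$ everywhere. For $x<0$ the decay of $E_{ij}$ outweighs the growth of $e^{2\ii\Theta}$, so also $g(-\infty)=O(1/K)$. After normalization, $u\sim e^{\ii kx}+re^{-\ii kx}$ at $-\infty$ and $u\sim te^{\ii kx}$ at $+\infty$. The reflection and transmission coefficients are analytic in $k$, and
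\begin{equation}\label{eq:rt}
|r|\le1,\qquad t=e^{-\ii\beta I/k}[1+O(1/K)].
\end{equation}

\subsection{Reflection by the block}

The reflection coefficient is smaller than every power of $1/K$, so an asymptotic expansion cannot bound it from below. We use instead the poles that scattering solutions have for exponentially decaying potentials~\cite{Ma}.

\begin{lemma}\label{lem:block}
Let a pulse have height less than $A_0+1$ and frequency $\omega\ne\omega_0$ sufficiently close to $\omega_0$. There is $C_0$ such that, for every large $K$, its reflection coefficient $r_1$ satisfies $|r_1(k_*)|\ge e^{-C_0K}$ at some point $k_*\in[K,2K]+\ii\kappa/4$.
\end{lemma}

\begin{proof}
\emph{Continuation in $k$.} Translation and phase only change the normalizations below, so we write the tail as in Eq.~\eqref{eq:tail}, with $\chi=e^{2\kappa x}$. We look for solutions of Eq.~\eqref{eq:eig} of the form $e^{\gamma x}(\hat u(\chi),e^{-2\ii qx}\hat w(\chi))$. Their Taylor coefficients obey
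\begin{equation}\label{eq:frob}
\begin{aligned}
{}[(\gamma+2\kappa j)^2+k^2]\,\hat u_j&=\beta\,[\chi(2F\bar F\hat u+F^2\hat w)]_j,\\
[(\gamma+2\kappa j-2\ii q)^2-p^2]\,\hat w_j&=\bar\beta\,[\chi(2F\bar F\hat w+\bar F^2\hat u)]_j .
\end{aligned}
\end{equation}
This defines solutions $\Psi_1,\Psi_2$ with $\gamma_{1,2}=\pm\ii k$ and $(\hat u_0,\hat w_0)=(1,0)$. It also defines $\Psi_3,\Psi_4$ with $\gamma_{3,4}=2\ii q\pm p$ and $(\hat u_0,\hat w_0)=(0,1)$. They are meromorphic for large $|k|$, and their poles are removed by the factor
\[
\Omega(k)=\prod_{i<j}\sin\frac{\pi(\gamma_i-\gamma_j)}{2\kappa}.
\]

The zeros of $\Omega$ lie asymptotically on six arithmetic progressions. So discs of a small fixed radius around them form clusters of bounded diameter. Outside these discs both brackets on the left of Eq.~\eqref{eq:frob} exceed $|k|/C$ in modulus for all $j\ge1$. The series are then uniformly bounded on a fixed disc in $\chi$. Continuing to the center $x=0$ costs a factor $e^{C|k|}$. By the maximum principle, the Cauchy data of $\Omega\Psi_i$ at the center are bounded by $e^{C|k|}$ for all large $|k|$.

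Let $\check\Psi_i(x)=\Psi_i(-x)$, and form the Wronskians
\[
\Delta_i=\det(\Psi_i,\Psi_3,\check\Psi_2,\check\Psi_3),\qquad i=1,2 .
\]
The scattering solution is a combination of $\check\Psi_2$ and $\check\Psi_3$. It also equals $\Psi_1+r_1\Psi_2$ plus a multiple of $\Psi_3$. Therefore
\begin{equation}\label{eq:wr}
\Omega^4\Delta_1+r_1\Omega^4\Delta_2=0,
\end{equation}
where both functions $\Omega^4\Delta_i$ are analytic and bounded by $e^{C|k|}$ for large $|k|$.

\emph{The function $\Delta_1$ is not identically zero.} Fix a large integer $m$, independently of the pulse, and consider $k=\ii\kappa m$. By Eq.~\eqref{eq:p}, both $\Re p$ and $\Im p$ are large and positive there. Thus $\Psi_2$ and $\Psi_3$ have no pole, and they span the solutions decaying at $-\infty$. If $\Delta_2$ vanished, then $\lambda=1+\ii\omega+(1+\ii b)\kappa^2m^2$ would be an eigenvalue on $L^2(\mathbb R)$. For large $m$ this contradicts the energy estimate $\Re\lambda\le1+3|1+\ii c|(A_0+1)^2$. So $\Delta_2(\ii\kappa m)\ne0$.

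For $\Psi_1$ the first bracket in Eq.~\eqref{eq:frob} is $4\kappa^2j(j-m)$, and the second does not vanish. Let $\Xi(\omega)$ be the right side of the first equation at $j=m$. If $\Xi(\omega)\ne0$, then $\Psi_1$ has a simple pole whose residue is a nonzero multiple of $\Psi_2$, and so $\Delta_1$ has a pole.

The function $\Xi$ is rational in $\kappa$, $q$ and $\omega$, hence meromorphic along the half-line $\omega<b$. As $\omega\to b$ we have $\kappa\to0$ and $q\to1$, and the second bracket tends to $-4-2\ii b/(1-\ii b)\ne0$. The recurrence $4\kappa j(\zeta+\kappa j)F_j=\beta[\chi F^2\bar F]_j$ gives $F_j=O(\kappa^{-j})$. By induction, for $1\le j<m$,
\[
\hat w_j=O(\kappa^{2-2j}),\qquad 4\kappa^2j(j-m)\hat u_j=2\beta\hat u_{j-1}+O(\kappa^{3-2j}).
\]
It follows that $\kappa^{2m-2}\Xi$ has a nonzero limit. So $\Xi$ is not identically zero, and it has no zeros in a punctured neighborhood of $\omega_0$.

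\emph{The lower bound.} A nonzero Laurent coefficient of $\Omega^4\Delta_1$ shows that its maximum modulus on $|k|=K$ is at least $K^{-C}$. Slit the annulus $K/2<|k|<3K$ along $[K,2K]+\ii\kappa/4$. The harmonic measure of the slit is bounded below on $|k|=K$, uniformly in $K$. By the two-constants theorem~\cite{Ransford}, $|\Omega^4\Delta_1|\ge e^{-CK}$ somewhere on the slit. Equation~\eqref{eq:wr} completes the proof.
\end{proof}

\subsection{Reflection by the train}

\begin{lemma}\label{lem:opaque}
The constants $G$ and $B$ can be fixed so that the following holds for all large $K$. There are $k_0\in[K-1,2K+1]$ and a set $\mathcal E\subset[0,1]$ of measure at least $1/2$ such that the coefficients of the train satisfy
\begin{equation}\label{eq:opaque}
e^{-CK}\le|r|\le e^{-K/C},\qquad |t/r|\le e^{-K}\qquad\text{at }k=\sqrt{k_0^2+2\mu},\quad\mu\in\mathcal E .
\end{equation}
\end{lemma}

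\begin{proof}
In this proof $C$ does not depend on $G$ and $B$.

\emph{Lower bound on $r$.} The train and the block are the solution~\eqref{eq:tail} at two frequencies that differ by $O(e^{-GK})$. By Gronwall's inequality, with $x_1=GK/C$,
\[
|A-A_1|+|A'-A_1'|\le e^{-GK/2}\min(1,e^{3\kappa x/4})\qquad\text{for }x\le2x_1 .
\]
For either profile the ratio $y=g/f$ satisfies $|y|\le|e^{2\ii\Theta}|$, and by Eq.~\eqref{eq:fg},
\[
y'=E_{21}e^{2\ii\Theta}+(E_{22}-E_{11})y-E_{12}e^{-2\ii\Theta}y^2 .
\]
At $k=k_*$ both ratios are at most $e^{-\kappa x_1/2}$ at $x_1$. We integrate from $x_1$ to $-\infty$. The Lipschitz constant of the right side has integral $o(1)$. Since $H$ depends locally on $A$, the difference of the two right sides has integral at most $e^{-GK/3}$. Hence $|r(k_*)-r_1(k_*)|\le e^{-GK/C}$. We fix $G$ so large that $|r(k_*)|\ge e^{-C_0K}/2$.

The function $\ln|r|$ is subharmonic and nonpositive in the rectangle $|\Re(k-k_*)|<1$, $0<\Im k<\kappa/2$. Its Poisson majorant at $k_*$ shows that the mean of $-\ln|r|$ over the middle half of the lower side is at most $CK$. The same is then true on some subinterval of the form $k=(k_0^2+2\mu)^{1/2}$, $0\le\mu\le1$. By Chebyshev's inequality, $|r|\ge e^{-C_1K}$ on half of this subinterval, with $C_1$ independent of $B$.

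\emph{Upper bound on $t$.} By Eq.~\eqref{eq:rt}, $|t|\le e^{-BK/C}$ for real $k$. We fix $B$ so large that $|t/r|\le e^{-K}$ on $\mathcal E$.

\emph{Upper bound on $r$.} By Eq.~\eqref{eq:ode}, $A$ and $\bar A$ extend analytically to a strip $|\Im x|\le y_0$ of fixed width. There they and their derivatives are bounded by $C(|A|+|A'|)(\Re x)$. The derivation of Eq.~\eqref{eq:rt} applies on the line $\Im x=y_0$, because by Cauchy's theorem the increments of $\Theta-kx$ change only by $O(1/K)$. For real $k$ the scattering solution continues to a bounded solution on this line, with reflection coefficient $re^{2ky_0}$. Hence $|r|\le e^{-2ky_0}$.
\end{proof}

\section{Violation of DOS}\label{sec:dos}

The constants $G$ and $B$ are now fixed. Given $L$, we define $K$ by
\[
\ell=L/2=\Lambda K^2 .
\]
We first choose a large constant $\Lambda$ and then let $K\to\infty$. The constants $C$ depend on neither of them. From now on $r$ is referred to the center of the train, which does not change $|r|$ for real $k$.

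We use the spectral variable $\mu$, defined by $k^2=k_0^2+2\mu$, so that $\lambda=\lambda_0-2(1+\ii b)\mu$. In the $\mu$-plane the lines $\Re\lambda=\mathrm{const}$ have direction $b+\ii$. The operator $\mathcal L$ is a bounded perturbation of a normal operator with spectrum on the rays $1\pm\ii\omega-(1\pm\ii b)[0,\infty)$. So every eigenvalue with $|\Re(\lambda-\lambda_0)|\le4$ is nonreal, and the member of the conjugate pair with $\Im\lambda<0$ has $|\mu|\le C_2$ for a constant $C_2$.

\subsection{A strip where the scattering data vary slowly}

For bounded $\mu$ we have $\Im k=O(1/K)$, so solutions of the reduced equation grow at a rate $O(1/K)$. The train has length $O(K^2)$ and exponential tails. Hence the entries $1/t$ and $r/t$ of its transfer matrix are analytic and bounded by $e^{CK}$ on any fixed disc.

Let $f$ be any of the four functions $1/t$, $r/t$ and $r/t\pm1$. On $\mathcal E$ we have $|f|\ge1$. By the Poisson--Jensen formula, these functions have altogether $O(K)$ zeros $\mu_j$ in a large fixed disc. On the disc of half that radius, $\ln|f|$ equals the sum of $\ln|\mu-\mu_j|$ over the zeros of $f$, up to $O(K)$, and
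\[
|f'/f|\le M(\mu):=CK+\sum_j|\mu-\mu_j|^{-1}.
\]

Project the zeros to the real axis along $b+\ii$. By the Hardy--Littlewood maximal inequality, there is $\mu_0\in\mathcal E$ whose distance $d_j$ to the $j$-th nearest projection is at least $j/(CK)$ for all $j$. Consider the strip
\[
\mu(s,v)=\mu_0+v-(b+\ii)s,\qquad |s|\le C_2,\quad|v|\le1000/(\Lambda K).
\]
The coordinate $v$ determines $\Re\lambda$. For large $\Lambda$ the width of the strip is much less than $d_1$. Write $M(s)=M(\mu(s,0))$. In the strip, and for every interval $\mathcal J\subset[-C_2,C_2]$, we have
\begin{equation}\label{eq:strip}
\big|\ln|f|\big|\le CK,\qquad M(\mu(s,v))\le CM(s),\qquad\int_{\mathcal J}M(s)\,ds\le CK\sqrt{|\mathcal J|}.
\end{equation}
The first bound follows from $\sum_j|\ln d_j|\le CK$. For the last one, the $j$-th zero contributes at most $C\ln(1+|\mathcal J|/d_j)\le C\sqrt{|\mathcal J|/d_j}$, and $\sum_jd_j^{-1/2}\le CK$.

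\subsection{Choice of the distances}

Let $\varphi(s)=-\ln|r(\mu(s,0))|$. By Eqs.~\eqref{eq:opaque} and~\eqref{eq:strip}, $K/C\le\varphi(s)\le CK$ for small $s$. So for every $S\in[\Lambda K/30,3\Lambda K]$ the equation
\begin{equation}\label{eq:root}
\varphi(s)=Ss
\end{equation}
has a root in $\mathcal J=[1/(C\Lambda),C/\Lambda]$.

Call $s\in\mathcal J$ \emph{exceptional} if the mean of $M$ over some interval containing $s$ exceeds $\Lambda^{3/4}K$. By Eq.~\eqref{eq:strip}, only intervals shorter than $1/\Lambda$ matter. The maximal inequality then bounds the measure of the exceptional set by $C\Lambda^{-5/4}$. On $\mathcal J$ we have $|(\varphi/s)'|\le C\Lambda M+C\Lambda^2K$. Integrating over the exceptional set, we see that the values of $S$ with an exceptional root have measure at most $C\Lambda^{3/4}K$.

For large $\Lambda$ this is a negligible part of the range of $S$. We can therefore choose $X_0$ and $Y_0$ with
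\[
X_0+Y_0=\ell,\qquad 10\le X_0/Y_0\le11,
\]
such that Eq.~\eqref{eq:root} has nonexceptional roots $s_1$ and $s_2$ for $S_1=2X_0/k_0$ and $S_2=Y_0/k_0$, respectively. Let $A$ be the standing wave of Lemma~\ref{lem:wave} for these distances, and put $Y=\ell-X$.

\subsection{Even and odd eigenvalues}

The even ($+$) and odd ($-$) eigenfunctions solve Eq.~\eqref{eq:eig} on $[0,\ell]$. They satisfy Neumann conditions at $0$, and Neumann or Dirichlet conditions at $\ell$. Extend the coefficients to $\mathbb R$ by reflections. In the variables $(U,W-HU)$ the system is triangular, and by the symmetry of $H$ the boundary conditions decouple. The characteristic determinant thus factors into that of the reduced equation and that of the equation for $W-HU$. The second factor does not vanish, since its solution starts with equal components and ends with the growing one dominant. So the eigenvalues, with algebraic multiplicities~\cite{Naimark}, are the zeros of the reduced determinant.

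Up to errors $e^{-K^2/C}$, the coefficients of the reduced equation are those of two separate trains. Its solutions grow by at most $e^{C\Lambda K}$ on $[0,\ell]$. We may therefore compute the determinant by matching plane waves.

Put $\xi=e^{2\ii kX}$ and $\eta=e^{2\ii kY}$. The central train reflects even and odd solutions with coefficients $r\pm t$. Let $a_1$ and $a_2$ be the amplitudes leaving the train at $X$ to the left and to the right. They return as $\xi a_1$ and $(r\pm t)\eta a_2$, so
\[
a_1=r\xi a_1+t(r\pm t)\eta a_2,\qquad a_2=t\xi a_1+r(r\pm t)\eta a_2 .
\]
The determinant of this system is
\begin{equation}\label{eq:D}
D_\pm=1-r\xi-r(r\pm t)\eta+(r\pm t)(r^2-t^2)\xi\eta .
\end{equation}
By Eq.~\eqref{eq:strip}, the normalizing factors are analytic in the strip, with moduli between $e^{-C\Lambda K}$ and $e^{C\Lambda K}$. Thus the eigenvalues in the strip are the zeros of analytic functions $D_\pm+O(e^{-K^2/C})$. All quantities compared below are at least $e^{-C\Lambda K}$, so this error can be omitted.

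Let $\delta=t/r$. We can move from $\mu_0$ along $v=0$ to $s=s_1$, then across the strip, and then along $v=\mathrm{const}$. Equations~\eqref{eq:opaque} and~\eqref{eq:strip} then give $|\delta|\le e^{-K/2}$ for $|s|\le s_*$, where $s_*>0$ is independent of $\Lambda$. For large $\Lambda$, the first term of Eq.~\eqref{eq:D} dominates when $s\le-s_*$ and the last term dominates when $s\ge s_*$. So all eigenvalues of the strip have $|s|<s_*$.

With $F_1=r\xi$ and $F_2=r^2\eta$, Eq.~\eqref{eq:D} reads
\begin{equation}\label{eq:DF}
D_\pm=(1-F_1)[1-(1\pm\delta)F_2]-\delta^2(1\pm\delta)F_1F_2 .
\end{equation}
Put $\epsilon=C\Lambda^{-1/4}$. We have $k=k_0+\mu/k_0+O(K^{-3})$, and $s_j$ is a nonexceptional root of Eq.~\eqref{eq:root}. Hence, for $j=1,2$ and some real constants $\vartheta_j$,
\begin{equation}\label{eq:lin}
\ln F_j=\ii\vartheta_j+\ii jS_j[\mu-\mu(s_j,0)]+O\big(\epsilon(1+\Lambda K|s-s_j|)\big)
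\end{equation}
throughout the strip.

It follows that in the middle half of the strip the zeros of $1-F_j$ are simple. They lie within $O(\epsilon/(\Lambda K))$ of an arithmetic progression on $s=s_j$ with step $2\pi/(jS_j)$. The first progression has more than fifty points there, and the step of the second is $X_0/Y_0\ge10$ times larger.

On a line $v=\mathrm{const}$ that stays a quarter of the smaller step away from both progressions, Eq.~\eqref{eq:lin} gives $|1-F_j|\ge\max(1,|F_j|)/C$. The same bound holds on $s=\pm s_*$. By Eq.~\eqref{eq:DF} and Rouch\'e's theorem, between any two such lines $D_+$ and $D_-$ each have as many zeros as $(1-F_1)(1-F_2)$. In particular, \emph{there are equally many even and odd eigenvalues between two such lines}.

Now consider a zero of $1-F_1$. Near it $|F_2|$ is comparable to $\exp[-2\varphi(s_1)(1-S_2/S_1)]$, which is exponentially small. The equation $D_\pm=0$ takes the form
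\[
F_1\Big[1+\frac{\delta^2(1\pm\delta)F_2}{1-(1\pm\delta)F_2}\Big]=1 .
\]
It has one solution $\mu_\pm$ exponentially close to this zero. Subtracting the logarithms of the two equations, we obtain
\begin{equation}\label{eq:split}
\lambda_+-\lambda_-=-2(1+\ii b)(\mu_+-\mu_-)=\frac{4(1+\ii b)}{\ii S_1}\,\delta^3r^2\eta\,[1+O(\epsilon)].
\end{equation}
From one zero of $1-F_1$ to the next, $\delta^3r^2$ changes by a factor $1+O(\epsilon)$, because $s_1$ is not exceptional. The argument of $\eta$ advances by $2\pi Y_0/X_0+O(\epsilon)$, an angle between $32^\circ$ and $37^\circ$. So there are three consecutive zeros with $\Re\lambda_+>\Re\lambda_-$, and three consecutive zeros with $\Re\lambda_+<\Re\lambda_-$.

In each triple choose a zero whose $v$-distance from the second progression is at least $0.9$ of the smaller step. Draw the lines $v=\mathrm{const}$ half a step to either side of it. By the count above, the only eigenvalues with $\Im\lambda<0$ between these two lines are $\lambda_+$ and $\lambda_-$.

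Now take the two outermost of the four lines, and order the eigenvalues with $\Im\lambda<0$ between them by real part. The list contains equally many even and odd eigenvalues. Its first and last members have the same parity, because the two chosen pairs are ordered oppositely. Such a list cannot alternate. By Lemma~\ref{lem:alt}, some even index in $[d_1-1,d_2+1]$ is not dominated, where $d_1+1,\dots,d_2$ are the numbers of these eigenvalues and their conjugates.

\subsection{Number of modes}

We show that $d_1$ and $d_2$ are comparable to $KL$. Take the trace of $\mathcal L$ over the invariant subspace of its first $d\ge4$ eigenvalues. This gives
\[
d\Re\lambda_d\le\sum_{j\le d}\Re\lambda_j\le Cd-d^3/(CL^2).
\]
Since $\Re\lambda_{d_2}\ge-5K^2$, we obtain $d_2\le CKL$.

For the lower bound, take a disc of radius $\kappa/2$ in the $k$-plane, centered anywhere on $[K/4,K/2]$. The even reduced determinant is $\Delta=U_+(\ell)-U_-(\ell)$, where $U_\pm(0)=1$ and $U'=[D_k+O(1/K)]U$. Thus $\ell^{-1}\ln|\Delta|\le|\Im k|+o(1)$. For $\Im k\ne0$ the growing component dominates, so $\ell^{-1}\ln|\Delta|\to|\Im k|$.

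These subharmonic functions therefore converge in $L^1_{\rm loc}$, and their Laplacians converge weakly~\cite{Hormander}. This holds for any sequence of centers, so each such disc contains at least $\ell/C$ zeros. Summing over disjoint discs gives at least $KL/C$ eigenvalues with $\Re\lambda\ge-K^2/3$. They all lie to the right of the strip, so $d_1\ge KL/C$.

We now fix $\Lambda$ and absorb it into the constants. Since $K=\sqrt{L/(2\Lambda)}$, for every $L\ge L_0$ there is an even index $d(L)$ that is not dominated and satisfies
\begin{equation}\label{eq:final}
L^{3/2}/C\le d(L)\le CL^{3/2}.
\end{equation}
This proves the first assertion of the theorem.

For the second assertion, let $j$ be an integer with $1\le j\le L/L_0$. The closed span of the modes $\cos(\pi jmx/L)$ is an invariant subspace, on which Eq.~\eqref{eq:cgl} is the problem of length $L/j$. The orthogonal projector onto it commutes with the tangent flow over its attractor. If the index $j\,d(L/j)$ were dominated for length $L$, Lemma~\ref{lem:sym} would restrict this splitting to one for length $L/j$. Counting at $a=0$ shows that its index would be $d(L/j)$, which is impossible.

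So $j\,d(L/j)$ is not dominated. By Eq.~\eqref{eq:final} it is comparable to $L^{3/2}j^{-1/2}$. As $j$ runs from $1$ to $L/L_0$, these indices meet every interval $[d,Cd]$ in the stated range. The theorem is proved.

The same restriction argument covers periodic boundary conditions. On a circle of length $2L$ the isolated modes come in groups of four, at the indices $4m-2$. Domination at $4m-2$ restricts, on the even functions, to domination at $2m$ for the no-flux problem. So the periodic problem also has at least $L^{3/2}/C$ active modes.

\section{Summary}\label{sec:sum}

We considered the splitting of the tangent space of the Ginzburg--Landau equation into active and isolated modes, with domination required on the whole global attractor. For $b(b-c)>0$ the uninterrupted sequence of isolated modes cannot begin before a mode number of order $L^{3/2}$. The number of active modes per unit length thus grows at least like $\sqrt L$, although the dimension of the attractor per unit length stays bounded. Domination also fails on every intermediate scale of the mode number.

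The violation comes from three pulse trains that reflect short waves much more strongly than they transmit them. The modes trapped between a wall and an outer train form nearly degenerate even and odd pairs. The order inside a pair is set by the phase accumulated in the neighboring cavity, and it reverses along the spectrum. A sequence of isolated modes does not allow such reversals.

The theorem concerns the continuous equation and its whole attractor. The standing waves contain long intervals where the field is close to the unstable state $a=0$, and we make no claim about how often a chaotic trajectory approaches them. So the linear growth seen along computed trajectories~\cite{Yang,Takeuchi,KP} is not contradicted, but it does not extend to the global attractor. The theorem also does not exclude single dominated indices below $L^{3/2}/C$, and so it does not by itself bound the dimension of every inertial manifold. A matching upper bound is not proved here.

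\end{document}
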